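\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[skip=0.45\baselineskip plus 2pt,indent=0pt]{parskip}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=2pt,topsep=4pt,leftmargin=2em}
\newcommand{\A}{\mathbb A}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\bs}{\boldsymbol}
\newcommand{\Rel}{\mathcal R}
\newcommand{\Du}{\mathcal D}
\newcommand{\Pu}[1]{\Pi_{\mathrm u,\infty}^{(#1)}}
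\newcommand{\Pufin}[1]{\Pi_{\mathrm u,\mathrm{fin}}^{(#1)}}
\newcommand{\Po}[1]{\Pi_{\infty}^{(#1)}}
\newcommand{\Pofin}[1]{\Pi_{\mathrm{fin}}^{(#1)}}
\title{\Large\bfseries Hypergraph Lagrangians and the exact set\\ of uniform Tur\'an densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Lagrangian of a finite $r$-uniform hypergraph with at least one edge is an algebraic number in $[r!/r^r,1)$. We show that, for all sufficiently large $r$, there is no other restriction: every algebraic number in this interval is a Lagrangian. Together with a theorem of Li and Liu, this determines the set of $(r-2)$-uniform Tur\'an densities. It consists of $0$, all algebraic numbers in $[r^{-r},4r^{-r})$, and all real numbers in $[4r^{-r},1]$. We also determine which algebraic numbers are ordinary or uniform Tur\'an densities of finite families. The characterization of Lagrangians is proved directly, without any earlier theorem on non-jumps or intervals of densities.
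\end{abstract}

\section{Introduction}\label{sec:intro}
An \emph{$r$-graph} $H$ is a family of $r$-element subsets, its edges, of a nonempty finite set $V(H)$. A \emph{weighting} of a finite set assigns a nonnegative real number to each element. The \emph{edge polynomial} and the \emph{Lagrangian} of $H$ are
\[
p_H(\bs x)\coloneqq\sum_{e\in H}\prod_{v\in e}x_v
\quad\text{and}\quad
\lambda(H)\coloneqq r!\max_{\bs x}p_H(\bs x),
\]
where $\bs x$ ranges over the probability weightings of $V(H)$. Let $\Lambda^{(r)}$ be the set of Lagrangians of $r$-graphs. Let $\Po r$ and $\Pofin r$ be the sets of ordinary Tur\'an densities of arbitrary and of finite families of $r$-graphs. We write $\A$ for the field of real algebraic numbers.

For $r\ge3$, call an $n$-vertex $r$-graph $H$ \emph{$(d,\eta)$-dense} if, for each $(r-2)$-graph $G$ on $V(H)$, the set $\mathcal K_r(G)$ of $r$-vertex cliques of $G$ satisfies $|H\cap\mathcal K_r(G)|\ge d|\mathcal K_r(G)|-\eta n^r$. The \emph{$(r-2)$-uniform Tur\'an density} of a family $\mathcal F$ is the supremum of those $d\in[0,1]$ for which arbitrarily large $\mathcal F$-free $(d,\eta)$-dense $r$-graphs exist for every $\eta>0$. For $r=3$, this notion goes back to Erd\H{o}s and S\'os~\cite{es}. Let $\Pu r$ and $\Pufin r$ be the sets of these densities for arbitrary and for finite families.

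Lagrangians govern the possible ordinary densities. Building on work of Brown and Simonovits~\cite{bs}, Pikhurko~\cite[Corollary 4 and Theorem 24]{pikhurko} showed that, for $r\ge3$,
\begin{equation}\label{eq:pikhurko}
\Lambda^{(r)}\subseteq\Pofin r
\quad\text{and}\quad
\overline{\Lambda^{(r)}}=\Po r.
\end{equation}
For graphs, the theorem of Motzkin and Straus~\cite{ms} gives $\Lambda^{(2)}=\{1-1/k\colon k\ge1\}$. To our knowledge, $\Lambda^{(r)}$ has not been determined for any $r\ge3$.

Much is known about its closure. Erd\H{o}s~\cite{erdos} showed that $\Po r$ avoids $(0,r!/r^r)$, and Frankl and R\"odl~\cite{fr} disproved his jumping constant conjecture by finding points that are limits of Lagrangians from above. Gu~\cite{gu} showed that $r!/r^r$ is such a point for $r\ge5$. Liu and Pikhurko~\cite{lp-intervals} found an interval in $\Po r$ for every $r\ge3$. For large $r$, Li, Liu, and Mubayi~\cite{llm} obtained $\Po r=\{0\}\cup[r!/r^r,1]$; see also Gillott and Randall Shaw~\cite{grs}.

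Less is known about which individual numbers occur. Irrational densities of finite families were found by Baber and Talbot~\cite{bt-new} and by Pikhurko~\cite{pikhurko}. Liu and Pikhurko~\cite{lp-degree} answered a question of Grosu~\cite{grosu} by showing that their algebraic degrees are unbounded, and Xiao and Yang~\cite{xy} found densities near $1$ that generate any given real number field. These results do not prescribe the density itself.

For uniform densities, the individual values are decisive. A \emph{finite $r$-palette} is a set $P\subseteq C^r$, where $C$ is a nonempty finite set. Its Lagrangian is the maximum of $\sum_{(c_1,\ldots,c_r)\in P}x_{c_1}\cdots x_{c_r}$ over the probability weightings of $C$, and $\Du_r$ denotes the set of these Lagrangians. Palettes determine uniform Tur\'an densities, by Lamaison~\cite{lamaison} for $r=3$ and by Lin, Sun, Wang, and Zhou~\cite{lswz} in general. Li and Liu proved the following structure theorem, whose first inclusion is due to King, Piga, Sales, and Sch\"ulke~\cite{kpss} when $r=3$.

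\begin{theorem}[{\cite[Theorems 1.1, 1.2 and A.1]{ll}}]\label{thm:ll}
For every $r\ge3$, we have $\Du_r\subseteq\Pufin r$ and $\Pu r\cap[0,4r^{-r}]=\Du_r\cap[0,4r^{-r}]$. If $r$ is sufficiently large, then also $[4r^{-r},1]\subseteq\Pu r$.
\end{theorem}

Thus the uniform densities below $4r^{-r}$ form a set of algebraic numbers, which Theorem~\ref{thm:ll} does not identify. Our main result determines both $\Lambda^{(r)}$ and $\Du_r$.

\begin{theorem}\label{thm:main}
If $r$ is sufficiently large, then
\[
\Lambda^{(r)}=\{0\}\cup\bigl(\A\cap[r!/r^r,1)\bigr)
\quad\text{and}\quad
\Du_r=\{0\}\cup\bigl(\A\cap[r^{-r},1]\bigr).
\]
\end{theorem}

Combining Theorems~\ref{thm:ll} and~\ref{thm:main} gives an explicit description of the uniform densities.

\begin{theorem}\label{thm:uniform}
If $r$ is sufficiently large, then
\[
\Pu r=\{0\}\cup\bigl(\A\cap[r^{-r},4r^{-r})\bigr)\cup[4r^{-r},1].
\]
\end{theorem}

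In particular, a number between $r^{-r}$ and $4r^{-r}$ is a uniform Tur\'an density if and only if it is algebraic. We also obtain all algebraic densities of finite families, in both settings.

\begin{corollary}\label{cor:finite}
If $r$ is sufficiently large, then $\Pofin r\cap\A=\{0\}\cup(\A\cap[r!/r^r,1])$ and $\Pufin r\cap\A=\{0\}\cup(\A\cap[r^{-r},1])$.
\end{corollary}

Taking closures in Theorem~\ref{thm:main} and using~\eqref{eq:pikhurko} recovers the theorem of Li, Liu, and Mubayi, which our proof does not use.

\emph{Remark.} Their theorem does give a much smaller bound on $r$ than our direct argument. We show in Proposition~\ref{prop:range} that Theorem~\ref{thm:main} holds for each $r\ge20$ such that their theorem holds in uniformity $r-1$. The remark after Theorem 1.1 of~\cite{ll} reports a proof of their theorem in all uniformities at least 18, and deduces Theorem~\ref{thm:ll} for $r\ge30$. With that input, Theorem~\ref{thm:main} and Corollary~\ref{cor:finite} hold for every $r\ge20$, and Theorem~\ref{thm:uniform} holds for every $r\ge30$.

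The main step is to realize all algebraic numbers just above the smallest positive Lagrangian.

\begin{theorem}\label{thm:seed}
Let $r\ge20$. For every algebraic $\alpha\in[1,1+2^{-50}]$, there is an $r$-graph with Lagrangian $\alpha\,r!/r^r$.
\end{theorem}

Neither the uniformity nor the length of this interval depends on the degree or height of $\alpha$. To achieve this, we first write any algebraic number in $(0,1)$ as the maximum of a quartic polynomial with dyadic rational coefficients. An edge polynomial has only the coefficients $0$ and $1$, so we represent each dyadic coefficient by the proportion of 8-tuples in $\F_2^L$ that lie in a suitable set. These proportions are correct under the uniform weighting, and the difficulty is to prevent other weightings from doing better. We use two copies of $\F_2^L$, in which pairs of vertices from each copy penalize Fourier coefficients of the weighting of the other. A stopping argument bounds the error in the coefficients by a constant multiple of the total penalty, with a constant independent of $L$. The uniform weighting is then exactly optimal.

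The division of the construction into a base part that controls the weights and a small additional part that carries the value follows~\cite{llm} and~\cite[Section 5]{ll}. In~\cite{ll}, the control comes from a long cycle and the value from an interval constructed earlier. The Fourier construction replaces both, and it prescribes the value exactly.

Section~\ref{sec:prelim} contains elementary operations on Lagrangians. Section~\ref{sec:quartic} gives the quartic representation, and Section~\ref{sec:construction} proves Theorem~\ref{thm:seed}. Section~\ref{sec:intervals} extends its interval to the whole range. Section~\ref{sec:concluding} discusses small uniformities.

\section{Lagrangians and products}\label{sec:prelim}
As in~\cite{ll}, it is convenient to use total weight $r$. The \emph{relative Lagrangian} of an $r$-graph $H$ is $\rho(H)\coloneqq r^r\lambda(H)/r!$. The maximum of $p_H$ over weightings of total weight $u$ is then $(u/r)^r\rho(H)$. Every $r$-partite $r$-graph has $\rho(H)\le1$ by AM--GM. Let $\Rel_r$ be the set of relative Lagrangians of $r$-graphs. We call an interval $I$ \emph{$r$-full} if $I\cap\A\subseteq\Rel_r$.

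\begin{fact}\label{fact:algebraic}
Let $f$ and $g$ be polynomials with coefficients in $\A$, and let $\Psi(\kappa)$ be the maximum of $f+\kappa g$ over the weightings of total weight $r$. Then $\Psi$ is continuous and $\Psi(0)\in\A$. If $a<b$ are rational and $\alpha\in\A\cap[\Psi(a),\Psi(b)]$, then $\alpha=\Psi(\kappa)$ for some $\kappa\in\A\cap[a,b]$.
\end{fact}
\begin{proof}
Continuity holds because $g$ is bounded on the domain. Hence the sets $\{\Psi(0)\}$ and $\{\kappa\in[a,b]\colon\Psi(\kappa)=\alpha\}$ are nonempty. Both are defined by first-order formulas over the ordered field $\R$ with parameters in $\A$. By the Tarski--Seidenberg theorem~\cite{bpr}, a bounded set of this kind is a finite union of algebraic points and intervals with algebraic endpoints. Each therefore contains an algebraic number.
\end{proof}

In particular, Lagrangians of hypergraphs and of finite palettes are algebraic. The next two observations are standard; compare~\cite[Lemmas 7 and 9]{grs}.

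\begin{fact}\label{fact:products}
Let $k,s\ge1$.
\begin{enumerate}
\item If $a\in\Rel_k$ and $b\in\Rel_s$, then $ab\in\Rel_{k+s}$. In particular, $\Rel_k\subseteq\Rel_{k+1}$.
\item If $0\le t<s^s/s!$, then $\Rel_s\cap(t,t+1]\ne\varnothing$.
\end{enumerate}
\end{fact}
\begin{proof}
For (i), take hypergraphs realizing $a$ and $b$ on disjoint vertex sets, and form all unions of an edge of the first with an edge of the second. The resulting relative Lagrangian is $\max_{u+v=k+s}ab(u/k)^k(v/s)^s=ab$.

For (ii), the complete $s$-graph on $n$ vertices has relative Lagrangian at least $\binom ns(s/n)^s$, which exceeds $t$ for large $n$. Insert its edges one at a time. Each insertion raises $\rho$ by at most 1, so the first value above $t$ is at most $t+1$.
\end{proof}

We need two operations that keep the uniformity fixed. For $c,\gamma\ge0$, define
\begin{align*}
\Phi_1(c,\gamma)&\coloneqq\max\left\{cv\left(\frac u{r-1}\right)^{r-1}+\gamma\left(\frac ur\right)^r\colon u,v\ge0,\ u+v=r\right\},\\
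\Phi_2(c,\gamma)&\coloneqq\max\left\{cv\left(\frac u{r-1}\right)^{r-1}+\gamma\left(\frac vr\right)^r\colon u,v\ge0,\ u+v=r\right\}.
\end{align*}
Both functions are continuous and nondecreasing in each variable, and both lie between $c$ and $c+\gamma$.

\begin{fact}\label{fact:two-classes}
Let $r\ge3$ and $c\in\Rel_{r-1}$. If $t>1$ is rational and $[1,t]$ is $r$-full, then $[\Phi_i(c,1),\Phi_i(c,t)]$ is $r$-full for $i\in\{1,2\}$.
\end{fact}
\begin{proof}
By Fact~\ref{fact:algebraic}, it suffices to show that $\Phi_i(c,\gamma)\in\Rel_r$ whenever $\gamma\in\Rel_r$. Choose an $(r-1)$-graph $G$ with $\rho(G)=c$ and an $r$-graph $K$ with $\rho(K)=\gamma$.

For $\Phi_1$, take the vertex set $U\cup\{o\}$, where $U\coloneqq V(G)\times V(K)$ and $o$ is a new vertex. Include $e\cup\{o\}$ for every $(r-1)$-set $e\subseteq U$ whose first coordinates form an edge of $G$. Also include every $r$-subset of $U$ whose second coordinates form an edge of $K$. The edge polynomial is $x_op_G(\bs x')+p_K(\bs x'')$, where $\bs x'$ and $\bs x''$ are the marginals of the weighting of $U$. Any two marginals with the same total $u$ can occur together, so the relative Lagrangian is $\Phi_1(c,\gamma)$.

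For $\Phi_2$, take the vertex set $V(G)\sqcup V(K)$. Include the edges of $K$ and all sets $e\cup\{o\}$ with $e\in G$ and $o\in V(K)$. Optimizing with total weight $u$ on $V(G)$ and $v$ on $V(K)$ gives $\Phi_2(c,\gamma)$.
\end{proof}

For a vector $\bs a$ of nonnegative integers with sum $r$, put $m_{\bs a}(\bs x)\coloneqq\prod_{i\colon a_i>0}(x_i/a_i)^{a_i}$. On weightings of total weight $r$, this monomial has maximum 1, attained at $\bs x=\bs a$. The following estimate isolates an argument from~\cite[Section 5]{ll}.

\begin{lemma}\label{lem:share}
Let $\bs a,\bs b$ be two such vectors, with $b_i\ge a_i$ whenever $b_i>0$, and put $h(\theta)\coloneqq m_{\bs b}((1-\theta)\bs a+\theta\bs b)$. Suppose that $h(\theta_0)<\theta_0$ for some $\theta_0\in(0,1)$. Let $\beta,\gamma\in[0,1]$, and let $\bs x$ maximize $P\coloneqq\beta m_{\bs a}+\gamma m_{\bs b}$ among the weightings of total weight $r$. If $P(\bs x)>1$, then $m_{\bs b}(\bs x)<\theta_0$.
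\end{lemma}
\begin{proof}
Put $V\coloneqq P(\bs x)$ and $\theta\coloneqq\gamma m_{\bs b}(\bs x)/V\in[0,1)$. The partial derivatives of $P$ at the positive coordinates of $\bs x$ are equal, and by Euler's identity they equal $V$. Hence, for every $i$,
\[
x_iV=x_i\,\partial_iP(\bs x)=a_i\beta m_{\bs a}(\bs x)+b_i\gamma m_{\bs b}(\bs x).
\]
Thus $\bs x=(1-\theta)\bs a+\theta\bs b$, and $\theta\le m_{\bs b}(\bs x)=h(\theta)$. As a polynomial with nonnegative coefficients, $h$ is convex and nondecreasing on $[0,1]$. Since $h(\theta_0)<\theta_0$ and $h(1)=1$, we have $h(t)<t$ throughout $[\theta_0,1)$. Therefore $\theta<\theta_0$ and $h(\theta)\le h(\theta_0)<\theta_0$.
\end{proof}

\section{Algebraic numbers as quartic maxima}\label{sec:quartic}
A rational number is \emph{dyadic} if its denominator is a power of 2. We represent an algebraic number by a dyadic combination of edge polynomials of $4$-graphs, in which all coefficients but one are very small. The function $F$ in the proof is an exact augmented Lagrange function of the kind introduced by Di Pillo and Grippo~\cite{dpg}.

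\begin{lemma}\label{lem:quartic}
For every $\kappa\in\A\cap(0,1)$, there are $4$-partite $4$-graphs $M_0,\ldots,M_q$ on a common vertex set $Z$ and dyadic numbers $c_0,\ldots,c_q\ge0$ with the following properties.
\begin{enumerate}
\item We have $c_0+\cdots+c_q\le1$ and $c_1+\cdots+c_q\le128^{-q}$.
\item The maximum of $\sum_{j=0}^qc_jp_{M_j}(\bs z)$ over the weightings $\bs z$ of $Z$ of total weight 4 is $\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first make $\kappa$ a local maximum of an integer polynomial of degree at most 4. Let $\mu(t)=\sum_{i=0}^da_it^i$ be the minimal polynomial of $\kappa$, scaled to have integer coefficients. Define $\bs g\colon\R^d\to\R^d$ by
\[
g_1(\bs t)\coloneqq a_0+\sum_{i=1}^da_it_i
\quad\text{and}\quad
g_i(\bs t)\coloneqq t_i-t_1t_{i-1}\quad(2\le i\le d).
\]
It vanishes at $\bs t^*\coloneqq(\kappa,\ldots,\kappa^d)$. Its Jacobian matrix $J$ at this point is invertible. Indeed, if $J\bs h=0$, then the rows $2,\ldots,d$ give $h_i=i\kappa^{i-1}h_1$. The first row then gives $\mu'(\kappa)h_1=0$, so $\bs h=0$.

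Put $f(\bs t,\bs s)\coloneqq t_1-\sum_{i=1}^ds_ig_i(\bs t)$, an integer polynomial of degree at most 3 in $n\coloneqq2d$ variables. Choose $\bs s^*$ with $J^{\mathsf T}\bs s^*=(1,0,\ldots,0)^{\mathsf T}$. Then $\bs y^*\coloneqq(\bs t^*,\bs s^*)$ is a critical point of $f$, and $f(\bs y^*)=\kappa$. The Hessian at this point has the block form
\[
N=\begin{pmatrix}*&-J^{\mathsf T}\\-J&0\end{pmatrix},
\]
so it is invertible. For a positive integer $K$, the polynomial
\[
F\coloneqq f-K\|\nabla f\|^2
\]
has integer coefficients and degree at most 4. At $\bs y^*$ it has value $\kappa$, gradient zero, and Hessian $N-2KN^2$. Fix $K$ so large that this Hessian is negative definite. Then $F\le\kappa$ in a neighborhood of $\bs y^*$.

We next restrict $F$ to a small simplex. Let $\tau$ be a negative power of 2, and obtain $\bs y$ by rounding each coordinate of $\bs y^*$ down to a multiple of $\tau$. For a probability vector $\bs u=(u_0,\ldots,u_n)$, put
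\[
F_\tau(\bs u)\coloneqq F\bigl(\bs y+n\tau(u_1,\ldots,u_n)\bigr).
\]
The argument of $F$ ranges over a simplex of diameter $O(\tau)$ containing $\bs y^*$. Thus $\max F_\tau=\kappa$ for small $\tau$. The coefficients of $F_\tau$ are dyadic, its constant term is $\kappa+O(\tau)$, and its other coefficients are $O(\tau)$.

Multiply each nonconstant monomial by a power of $\sum_iu_i=1$ to give it degree 4. Let $b$ be the largest absolute value of a coefficient of the resulting quartic form, and add $b(\sum_iu_i)^4-b=0$. This gives
\[
F_\tau(\bs u)=c_0+\sum_{\bs\nu}b_{\bs\nu}\bs u^{\bs\nu},
\]
where $\bs\nu$ ranges over the $q\coloneqq\binom{n+4}4$ exponent vectors of degree 4. Here $c_0=\kappa+O(\tau)$ and $0\le b_{\bs\nu}=O(\tau)$, and all these numbers are dyadic.

Finally, we replace the monomials by edge polynomials. Let $Z\coloneqq\{0,\ldots,n\}\times\{1,\ldots,12\}$, and let $Z_i$ consist of the elements with first coordinate $i$. For each $\bs\nu$, split every $Z_i$ with $\nu_i>0$ into $\nu_i$ sets of equal size. Let $M_{\bs\nu}$ be the complete $4$-partite $4$-graph whose parts are the four sets obtained. Let $M_0$ be the complete $4$-partite $4$-graph whose parts are determined by the second coordinate modulo 4. If $\bs z$ has total weight 4 and gives weight $4u_i$ to $Z_i$, then AM--GM gives
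\[
p_{M_0}(\bs z)\le1
\quad\text{and}\quad
p_{M_{\bs\nu}}(\bs z)\le\frac{256\,\bs u^{\bs\nu}}{\prod_{i\colon\nu_i>0}\nu_i^{\nu_i}}.
\]
All these inequalities are equalities when $\bs z$ is constant on each $Z_i$. Hence (ii) holds with $c_0$ and the dyadic numbers $c_{\bs\nu}\coloneqq2^{-8}b_{\bs\nu}\prod_{i\colon\nu_i>0}\nu_i^{\nu_i}$, numbered from 1 to $q$. Since $q$ does not depend on $\tau$ and $0<\kappa<1$, taking $\tau$ small ensures both $c_0\ge0$ and (i).
\end{proof}

\section{A 20-uniform construction}\label{sec:construction}
Fix $\kappa\in\A\cap(0,1)$, and take $Z$, $M_j$ and $c_j$ from Lemma~\ref{lem:quartic}. Choose $L\ge3$ so that every $c_j$ is a multiple of $128^{3-L}$. Let $X$ and $Y$ be disjoint copies of $\F_2^L$, and write $\mathbf e_1,\ldots,\mathbf e_L$ for the standard basis.

We first define eight $4$-graphs that will control the weightings of $X$ and $Y$. A \emph{rule} assigns a nonzero vector of $\F_2^L$ to each pair $(v,v')$ of vectors with $v_1=0$ and $v_1'=1$. We use four rules, two for each $a\in\F_2$.
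\begin{enumerate}
\item The first has the constant value $a\mathbf e_1+\mathbf e_2$.
\item The second has the value $(a,v_2',\ldots,v_k',1,0,\ldots,0)$ if the first nonzero coordinate of $v$ is in position $k\le L-1$. On all other pairs it has the value $\mathbf e_1$.
\end{enumerate}
For a rule $\phi$, form the $4$-graph on $X\cup Y$ whose edges are the sets $\{v,v',u,u'\}$ with
\[
v,v'\in Y,\quad u,u'\in X,\quad v_1=0,\quad v_1'=1,\quad \phi(v,v')\cdot u=0,\quad \phi(v,v')\cdot u'=1.
\]
The four rules give $Q_1,\ldots,Q_4$. Exchanging the roles of $X$ and $Y$ gives $Q_5,\ldots,Q_8$.

We next encode the coefficients $c_j$. A \emph{transversal} is an 8-set $\{v^a\colon a\in\F_2^3\}\subseteq X$ in which $v^a$ begins with $a$. For $4\le\ell\le L$, list the seven bits $v^a_\ell+v^0_\ell$ with $a\ne0$ in a fixed order, and read them as an integer $d_\ell\in\{0,\ldots,127\}$. The \emph{address} of the transversal is $\sum_{\ell=4}^Ld_\ell128^{3-\ell}\in[0,1)$. For $0\le j\le q$, put
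\[
I_j\coloneqq[c_0+\cdots+c_{j-1},\ c_0+\cdots+c_j)\subseteq[0,1).
\]

Take two further sets $W$ and $T$, where $W=\{o_1,\ldots,o_8\}$ and $|T|=14$. The $20$-graph $H_\kappa$ has vertex set $T\sqcup W\sqcup X\sqcup Y\sqcup Z$ and two kinds of edges.
\begin{enumerate}
\item The \emph{base edges} are the sets $T\cup\{o_i,z\}\cup e$ with $1\le i\le8$, $z\in Z$ and $e\in Q_i$.
\item The \emph{additional edges} are the sets $W\cup S\cup e$, where $0\le j\le q$, the set $S$ is a transversal with address in $I_j$, and $e\in M_j$.
\end{enumerate}
The edge sizes are $14+2+4$ and $8+8+4$, and distinct choices give distinct edges.

For $\bs s=(s_T,s_W,s_X,s_Y,s_Z)$, define
\[
A(\bs s)\coloneqq\left(\frac{s_T}{14}\right)^{14}s_W\left(\frac{s_X}2\right)^2\left(\frac{s_Y}2\right)^2s_Z
\quad\text{and}\quad
B(\bs s)\coloneqq\left(\frac{s_W}8\right)^8\left(\frac{s_X}8\right)^8\left(\frac{s_Z}4\right)^4.
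\]
For real $t\ge0$, let $\Psi(t)$ be the maximum of $A+tB$ over the nonnegative vectors $\bs s$ with sum 20. The function $\Psi$ does not depend on any of the choices above. AM--GM and the test point $(14,1,2,2,1)$ give
\begin{equation}\label{eq:psi}
\Psi(0)=1\quad\text{and}\quad\Psi(t)\ge1+2^{-48}t.
\end{equation}

\begin{proposition}\label{prop:exact}
We have $\rho(H_\kappa)=\Psi(\kappa)$.
\end{proposition}

\begin{proof}
We begin with two claims about arbitrary probability weightings $\bs x$ of $X$ and $\bs y$ of $Y$. Write $\widehat x(\chi)\coloneqq\sum_vx_v(-1)^{\chi\cdot v}$ for $\chi\in\F_2^L$, and define $\widehat y$ likewise. Put
\[
\delta_i\coloneqq1-16p_{Q_i}(\bs x,\bs y)
\quad\text{and}\quad
\Delta\coloneqq\delta_1+\cdots+\delta_8.
\]
The product of the $\bs x$-weights of $\{u\colon\chi\cdot u=0\}$ and $\{u\colon\chi\cdot u=1\}$ is $(1-\widehat x(\chi)^2)/4$. Hence, if $i\le4$ and $Q_i$ has rule $\phi$, then
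\begin{equation}\label{eq:deficit}
\delta_i=\widehat y(\mathbf e_1)^2+4\sum_{v_1=0,\ v_1'=1}y_vy_{v'}\,\widehat x(\phi(v,v'))^2.
\end{equation}
For $i\ge5$, the same formula holds with $\bs x$ and $\bs y$ exchanged. In particular, $0\le\delta_i\le1$, and $\Delta=0$ when both weightings are uniform.

For $0\le\ell\le L$ and $b\in\F_2^\ell$, let $f_\ell(b)$ be $2^\ell$ times the $\bs x$-weight of the vectors beginning with $b$. Define $g_\ell$ from $\bs y$ in the same way. All expectations below are uniform averages, so $\E f_\ell=\E g_\ell=1$. Let $m\in\{0,\ldots,L\}$ be the largest integer such that
\[
|f_\ell-1|\le\tfrac12\quad\text{and}\quad|g_\ell-1|\le\tfrac12\quad\text{everywhere, for all }\ell\le m.
\]

\begin{claim}\label{clm:control}
For $1\le\ell\le\min\{m+1,L\}$, both $\E(f_\ell-1)^2$ and $\E(g_\ell-1)^2$ are at most $4^{\ell-1}\Delta$. If $m<L$, then $\Delta>8^{-m-1}$.
\end{claim}
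\begin{proof}[Proof of the claim]
By Parseval's identity, $\E(f_\ell-1)^2$ is the sum of $\widehat x(\chi)^2$ over the nonzero $\chi$ supported on the first $\ell$ coordinates. The term $\widehat x(\mathbf e_1)^2$ occurs in $\delta_5$.

Any other such $\chi$ has its last nonzero coordinate in a position $k+1$ with $1\le k\le\ell-1\le m$. One of the rules takes the value $\chi$ on all pairs $(v,v')$ with two prescribed initial segments of length $k$. For $k=1$, this is the constant rule with $a=\chi_1$. For $k\ge2$, it is the second rule with $a=\chi_1$, and the segments are $(0,\ldots,0,1)$ and $(1,\chi_2,\ldots,\chi_k)$. Since $g_k\ge1/2$, these pairs contribute at least
\[
4\,(2^{-k-1})^2\,\widehat x(\chi)^2\ge4^{1-\ell}\,\widehat x(\chi)^2
\]
to~\eqref{eq:deficit}. Different $\chi$ use different summands of $\Delta$, so $\E(f_\ell-1)^2\le4^{\ell-1}\Delta$. The argument for $g_\ell$ is symmetric.

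If $m<L$, then $f_{m+1}$ or $g_{m+1}$ differs from 1 by more than $1/2$ at one of the $2^{m+1}$ points of its domain. Thus $2^{-m-3}<4^m\Delta$, which is the second assertion.
\end{proof}

For an interval $I\subseteq[0,1)$, let $\sigma(I)$ be $8^8$ times the sum of $\prod_{v\in S}x_v$ over the transversals $S$ with address in $I$. The function $\sigma$ is additive, and $\sigma([0,1))\le1$ by AM--GM.

For $3\le\ell\le L$, a \emph{cell of level $\ell$} is a subinterval of $[0,1)$ of the form $[i\cdot128^{3-\ell},(i+1)128^{3-\ell})$ with $i$ an integer. The address of a transversal lies in a given cell $I$ of level $\ell$ exactly when $d_4,\ldots,d_\ell$ have prescribed values. Equivalently, there is an $h\in\F_2^{\ell-3}$ such that each $v^a$ begins with $(a,h+b_a)$, where the vectors $b_a$ depend only on $I$ and $b_0=0$. Since $8^8\cdot2^{-8\ell}\cdot2^{\ell-3}=128^{3-\ell}=|I|$, we obtain
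\begin{equation}\label{eq:cell}
\sigma(I)=|I|\;\E_h\prod_{a\in\F_2^3}f_\ell(a,h+b_a)\le|I|\;\E f_\ell^8,
\end{equation}
where the inequality is AM--GM. Each $I_j$ is a union of cells of level $L$, so $\sigma(I_j)=c_j$ when $\bs x$ is uniform. The next claim bounds the gain from any other weighting.

\begin{claim}\label{clm:coefficients}
For all $\mu_0,\ldots,\mu_q\in[0,1]$, we have $\sum_{j=0}^q\mu_j\sigma(I_j)\le\sum_{j=0}^q\mu_jc_j+10^7\Delta$.
\end{claim}
\begin{proof}[Proof of the claim]
The left side is at most 1. If $m<3$, then Claim~\ref{clm:control} gives $\Delta>8^{-3}$, and we are done. Assume that $m\ge3$.

Call a cell \emph{split} if its interior contains one of the $q+1$ points $c_0+\cdots+c_j$. These points lie within distance $128^{-q}$ of one another. Hence at most 2 cells of level $\ell$ are split if $\ell\le q+3$, and at most $q+1$ are split for larger $\ell$. In either case, at most $\ell$ cells of level $\ell$ are split. No cell of level $L$ is split.

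Start with the cell $[0,1)$ of level 3, and repeatedly replace each split cell of level less than $m$ by its 128 subcells of the next level. The resulting partition has at most $128\ell$ unsplit cells of each level $\ell\in\{3,\ldots,m\}$. Its other members are at most $m$ split cells of level $m$.

Each unsplit cell lies in one $I_j$ or is disjoint from all of them. For $|t|\le1/2$, Taylor's formula gives $(1+t)^8\le1+8t+320t^2$, since $28(3/2)^6<320$. By~\eqref{eq:cell} and Claim~\ref{clm:control}, a cell $I$ of level $\ell\le m$ therefore satisfies
\[
\sigma(I)\le|I|+320\cdot4^{\ell-1}\Delta\,|I|.
\]
Thus the unsplit cells contribute to the left side at most $\sum_j\mu_jc_j$ plus
\[
\sum_{\ell\ge3}128\ell\cdot128^{3-\ell}\cdot320\cdot4^{\ell-1}\Delta
=655360\,\Delta\sum_{\ell\ge3}\ell\,32^{3-\ell}\le3\cdot10^6\Delta.
\]
Split cells remain only if $m<L$, in which case $1<8^{m+1}\Delta$. By~\eqref{eq:cell} and $f_m^8\le(3/2)^8<26$, they contribute at most
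\[
26m\cdot128^{3-m}\le26\cdot8^4\cdot m\,16^{3-m}\Delta\le10^6\Delta.\qedhere
\]
\end{proof}

Now consider a weighting of $H_\kappa$ of total weight 20, and let $\bs s$ list the total weights of $T,W,X,Y,Z$. By AM--GM, we may restrict attention to weightings that are constant on $T$. Write the weightings of the other four classes as $s_W\bs w$, $s_X\bs x$, $s_Y\bs y$ and $(s_Z/4)\bs z$, where $\bs w,\bs x,\bs y$ are probability weightings and $\bs z$ has total weight 4. If a class has weight zero, choose its normalized weighting arbitrarily. Summing over the two kinds of edges gives
\begin{equation}\label{eq:polynomial}
p_{H_\kappa}=\Bigl(1-\sum_{i=1}^8w_i\delta_i\Bigr)A(\bs s)+\Omega\,\Gamma\,B(\bs s),
\end{equation}
where
\[
\Omega\coloneqq8^8\prod_{i=1}^8w_i
\quad\text{and}\quad
\Gamma\coloneqq\sum_{j=0}^q\sigma(I_j)\,p_{M_j}(\bs z).
\]
Since each $M_j$ is $4$-partite, we have $p_{M_j}(\bs z)\le1$. Thus $\Omega,\Gamma\in[0,1]$, and Claim~\ref{clm:coefficients} and Lemma~\ref{lem:quartic}(ii) give
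\begin{equation}\label{eq:gamma}
\Gamma\le\kappa+10^7\Delta.
\end{equation}

For the lower bound, take $\bs w,\bs x,\bs y$ uniform and take $\bs z$ optimal in Lemma~\ref{lem:quartic}(ii). Then~\eqref{eq:polynomial} equals $A+\kappa B$. Hence $\rho(H_\kappa)\ge\Psi(\kappa)>1$.

For the upper bound, fix an optimal weighting. Its vector $\bs s$ maximizes~\eqref{eq:polynomial} with $\bs w,\bs x,\bs y,\bs z$ held fixed. Apply Lemma~\ref{lem:share} with $\bs a=(14,1,2,2,1)$ and $\bs b=(0,8,8,0,4)$. Here $m_{\bs a}=A$, $m_{\bs b}=B$, and
\[
h(\theta)=2^{-48}(1+7\theta)^8(1+3\theta)^{12},
\]
so we may take $\theta_0=2^{-47}$. We obtain $B(\bs s)<2^{-47}$. As the value of~\eqref{eq:polynomial} exceeds 1, it follows that $A(\bs s)>1/2$.

For each $i$, AM--GM on the other seven coordinates of $\bs w$ gives $\Omega\le8^87^{-7}w_i\le21w_i$. Consequently,
\[
10^7\,\Omega\,\Delta\,B(\bs s)\le21\cdot10^7\cdot2^{-47}\sum_{i=1}^8w_i\delta_i\le A(\bs s)\sum_{i=1}^8w_i\delta_i.
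\]
Substituting this and~\eqref{eq:gamma} into~\eqref{eq:polynomial}, we conclude that $\rho(H_\kappa)\le A(\bs s)+\kappa\,\Omega B(\bs s)\le\Psi(\kappa)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seed}]
A single edge realizes $\alpha=1$. If $1<\alpha\le1+2^{-50}$, then $\Psi(0)<\alpha<\Psi(1)$ by~\eqref{eq:psi}. Fact~\ref{fact:algebraic} gives an algebraic $\kappa\in(0,1)$ with $\Psi(\kappa)=\alpha$, and Proposition~\ref{prop:exact} gives $\alpha\in\Rel_{20}$. By Fact~\ref{fact:products}(i), we have $\alpha\in\Rel_r$ for every $r\ge20$.
\end{proof}

\section{Intervals of algebraic values}\label{sec:intervals}
Products enlarge the interval of Theorem~\ref{thm:seed} to $[1,4]$ at a bounded cost in uniformity. The next lemma covers the rest of the range without changing the uniformity. Liu and Pikhurko~\cite{lp-intervals} used a different join operation for the similar purpose of moving an interval of densities towards 1.

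\begin{lemma}\label{lem:climb}
Let $r\ge3$. If $[1,4]$ is $r$-full, then so is $[1,r^r/r!)$.
\end{lemma}
\begin{proof}
Let $t_*\ge4$ be the supremum of those $t$ for which $[1,t]$ is $r$-full. Then $[1,t_*)$ is $r$-full. Suppose that $t_*<r^r/r!$. Put $b\coloneqq(r/(r-1))^{r-1}\ge2$, so that $t_*/b<(r-1)^{r-1}/(r-1)!$. By Fact~\ref{fact:products}(ii), there is $c\in\Rel_{r-1}$ with $t_*/b<c\le t_*/b+1$. We have
\[
\Phi_1(c,1)\le c+1\le t_*/2+2\le t_*.
\]
On the other hand, put $u=r-v$ in the expression defining $\Phi_1(c,t_*)$. At $v=0$, it has value $t_*$ and derivative $cb-t_*>0$. Hence $\Phi_1(c,t_*)>t_*$, and by continuity $\Phi_1(c,t)>t_*$ for some rational $t\in(1,t_*)$. Fact~\ref{fact:two-classes} now shows that $[t_*,\Phi_1(c,t)]$ is $r$-full, contrary to the choice of $t_*$.
\end{proof}

\begin{lemma}\label{lem:criterion}
Let $r\ge3$. If $[1,4]$ is $r$-full, then both identities in Theorem~\ref{thm:main} hold for $r$.
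\end{lemma}
\begin{proof}
If $H$ has an edge, then $\lambda(H)\ge r!/r^r$. Also $\lambda(H)<1$, because $r!\,p_H(\bs x)\le1-\sum_vx_v^r$ for every probability weighting $\bs x$. Fact~\ref{fact:algebraic} and Lemma~\ref{lem:climb} now give the first identity.

The Lagrangian of a nonempty finite palette is algebraic and at most 1. It is at least $r^{-r}$, as we see by distributing the weight equally over the distinct entries of one tuple. Conversely, let $1\le k\le r!$. Choosing $k$ orderings of every edge of an $r$-graph $H$ produces a palette with Lagrangian $k\lambda(H)/r!$. Thus $\Du_r$ contains every algebraic number in $[kr^{-r},k/r!)$. Since $r^r\ge2\,r!$, these intervals cover $[r^{-r},1)$. The palettes $\varnothing$ and $C^r$ give the values 0 and 1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an integer $k$ with $(1+2^{-50})^k\ge4$, and let $r\ge20k$. If $\alpha\in[1,4]$ is algebraic, then $\alpha^{1/k}$ is an algebraic number in $[1,1+2^{-50}]$. It belongs to $\Rel_{20}$ by Theorem~\ref{thm:seed}, so $\alpha\in\Rel_{20k}\subseteq\Rel_r$ by Fact~\ref{fact:products}(i). Hence $[1,4]$ is $r$-full, and Lemma~\ref{lem:criterion} applies.
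\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform} and Corollary~\ref{cor:finite}]
Substituting the formula for $\Du_r$ into Theorem~\ref{thm:ll} gives Theorem~\ref{thm:uniform}. The inclusions $\Du_r\subseteq\Pufin r\subseteq\Pu r$ then give the uniform part of the corollary. For the ordinary part, \eqref{eq:pikhurko} gives $\Lambda^{(r)}\subseteq\Pofin r\subseteq\{0\}\cup[r!/r^r,1]$, and the empty family has density 1.
\end{proof}

We finish with the statement announced in the remark in Section~\ref{sec:intro}.

\begin{proposition}\label{prop:range}
Let $r\ge20$, and suppose that $\Po{r-1}\supseteq[(r-1)!/(r-1)^{r-1},1]$. Then both identities in Theorem~\ref{thm:main} hold for $r$.
\end{proposition}
\begin{proof}
Put $t\coloneqq1+2^{-50}$. By Theorem~\ref{thm:seed} and Lemma~\ref{lem:criterion}, it suffices to show that every algebraic $\alpha\in(t,4]$ lies in $\Rel_r$.

Apply Lemma~\ref{lem:share} with $\bs a=(r-1,1)$, $\bs b=(0,r)$ and $\beta=\gamma=1$. Here $h(\theta)=(\theta+(1-\theta)/r)^r$, so we may take $\theta_0=10^{-20}$. This gives $\Phi_2(1,1)<1+10^{-20}<\alpha$. Since $\Phi_2(4,1)\ge4$, there is a real number $c_*\in(1,4]$ with $\Phi_2(c_*,1)=\alpha$. This maximum is attained at a point with $v>0$, so $\Phi_2(c_*,t)>\alpha$.

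By the hypothesis and~\eqref{eq:pikhurko}, the set $\Rel_{r-1}$ is dense in $[1,4]$. For $c\in\Rel_{r-1}$ slightly smaller than $c_*$, we have $\Phi_2(c,1)\le\alpha<\Phi_2(c,t)$. Fact~\ref{fact:two-classes} gives $\alpha\in\Rel_r$.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}
Some lower bound on $r$ is necessary. Baber and Talbot~\cite{bt-jump} showed that $\Po3$ avoids $(0.2299,0.2316)$, so Theorem~\ref{thm:main} fails for $r=3$. A $3$-palette with Lagrangian below $2/27$ has no tuple with a repeated entry and contains at most one ordering of each triple. Its Lagrangian therefore lies in $\frac16\Lambda^{(3)}$, and Theorem~\ref{thm:ll} shows that Theorem~\ref{thm:uniform} fails for $r=3$ as well. We do not know whether the two theorems hold for every $r\ge4$. Lemma~\ref{lem:quartic} uses only four vertices of each additional edge, and the other sixteen serve to represent its coefficients.

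\begin{thebibliography}{99}\small
\bibitem{bt-jump} R.~Baber and J.~Talbot. Hypergraphs do jump. \emph{Combin. Probab. Comput.}, 20:161--171, 2011.
\bibitem{bt-new} R.~Baber and J.~Talbot. New Tur\'an densities for 3-graphs. \emph{Electron. J. Combin.}, 19(2):P22, 2012.
\bibitem{bpr} S.~Basu, R.~Pollack, and M.-F. Roy. \emph{Algorithms in Real Algebraic Geometry}. Springer, second edition, 2006.
\bibitem{bs} W.~G. Brown and M.~Simonovits. Digraph extremal problems, hypergraph extremal problems, and the densities of graph structures. \emph{Discrete Math.}, 48:147--162, 1984.
\bibitem{dpg} G.~Di Pillo and L.~Grippo. A new class of augmented Lagrangians in nonlinear programming. \emph{SIAM J. Control Optim.}, 17:618--628, 1979.
\bibitem{erdos} P.~Erd\H{o}s. On extremal problems of graphs and generalized graphs. \emph{Israel J. Math.}, 2:183--190, 1964.
\bibitem{es} P.~Erd\H{o}s and V.~T. S\'os. On Ramsey--Tur\'an type theorems for hypergraphs. \emph{Combinatorica}, 2:289--295, 1982.
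\bibitem{fr} P.~Frankl and V.~R\"odl. Hypergraphs do not jump. \emph{Combinatorica}, 4:149--159, 1984.
\bibitem{grs} B.~Gillott and B.~Randall Shaw. A note on hypergraph non-jumps. arXiv:2612.05804, 2026.
\bibitem{grosu} C.~Grosu. On the algebraic and topological structure of the set of Tur\'an densities. \emph{J. Combin. Theory Ser. B}, 118:137--185, 2016.
\bibitem{gu} Q.~Gu. Counterexamples to Erd\H{o}s Problem 1075. 2026. Quoted as Theorem 3 in~\cite{grs}.
\bibitem{kpss} D.~King, S.~Piga, M.~Sales, and B.~Sch\"ulke. On possible uniform Tur\'an densities. arXiv:2504.21220, 2025.
\bibitem{lamaison} A.~Lamaison. Palettes determine uniform Tur\'an density. arXiv:2408.09643, 2024.
\bibitem{ll} H.~Li and X.~Liu. On the structure of uniform Tur\'an densities. arXiv:2610.07049, 2026.
\bibitem{llm} Li, Liu, and Mubayi. Theorem 1.1 of their paper on ordinary Tur\'an densities, as quoted in~\cite[Sections 1 and 6]{ll}.
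\bibitem{lswz} H.~Lin, G.~Sun, G.~Wang, and W.~Zhou. Uniform Tur\'an densities of $k$-uniform hypergraphs. arXiv:2605.15105, 2026.
\bibitem{lp-degree} X.~Liu and O.~Pikhurko. Hypergraph Tur\'an densities can have arbitrarily large algebraic degree. arXiv:2207.05576, 2022.
\bibitem{lp-intervals} X.~Liu and O.~Pikhurko. Intervals of hypergraph Tur\'an densities. arXiv:2605.25914, 2026.
\bibitem{ms} T.~S. Motzkin and E.~G. Straus. Maxima for graphs and a new proof of a theorem of Tur\'an. \emph{Canad. J. Math.}, 17:533--540, 1965.
\bibitem{pikhurko} O.~Pikhurko. On possible Tur\'an densities. \emph{Israel J. Math.}, 201:415--454, 2014.
\bibitem{xy} Y.~Xiao and H.~Yang. Prescribed number fields in single degree Tur\'an spectra. arXiv:2611.41011, 2026.
\end{thebibliography}
\end{document}
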